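\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}

\title{Limit sets of almost periodic parabolic equations\\ on circles of almost every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\omega$-limit sets of
\[
u_t=u_{xx}+f(t,u,u_x),\qquad t>0,\ x\in\R/L\Z,
\]
where $f$ is $C^2$-admissible and uniformly almost periodic in $t$. Shen, Wang and Zhou embedded a spatially inhomogeneous $\omega$-limit set into an almost periodically forced circle flow, assuming that its center space is one-dimensional. We prove that, for every $f$, this assumption holds automatically for all lengths $L$ outside a set of Hausdorff dimension at most $1/2$. For these lengths every minimal set embeds into such a flow, over the whole hull and not only over a residual set.

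The same holds for all $\omega$-limit sets if the equation $v'=f(t,v,0)$ has no strange repeller, a condition satisfied by $f+\lambda$ for all but countably many $\lambda$. The bound $1/2$ is attained, even by the set of lengths at which the embedding itself fails.
\end{abstract}

\section{Introduction}

We consider the scalar parabolic equation
\begin{equation}\label{eq:f}
u_t=u_{xx}+f(t,u,u_x),\qquad t>0,\ x\in S_L=\R/L\Z ,
\end{equation}
where $f$ is $C^2$-admissible and recurrent in $t$ (see Section 2.1). Let $H=H(f)$ be the hull of $f$, with the translation flow $g\cdot t$. The solutions $\varphi(t,\cdot;u,g)$ of
\begin{equation}\label{eq:g}
u_t=u_{xx}+g(t,u,u_x),\qquad g\in H,
\end{equation}
define a skew-product semiflow $\Pi^t(u,g)=(\varphi(t,\cdot;u,g),g\cdot t)$. By an $\omega$-limit set we always mean that of a bounded forward orbit of $\Pi^t$.

For autonomous $f$, an $\omega$-limit set is a rotating wave or consists of translates of one equilibrium (Massatt; Matano \cite{Ma}). For time-periodic $f$, it embeds into a periodically forced circle flow (Sandstede and Fiedler \cite{SF}). Shen, Wang and Zhou \cite{SWZ} posed the corresponding problem for recurrent forcing:
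\begin{itemize}
\item[\bf (P)] \emph{Does every $\omega$-limit set $\Omega$ embed into a circle flow forced by $H$?}
\end{itemize}
They gave an almost periodic counterexample, and obtained positive results in terms of the center space $V^c(\Omega)$. If $\dim V^c(\Omega)\le1$, then $\Omega$ is either spatially homogeneous or spatially inhomogeneous, and in the second case it embeds into a forced circle flow. If $\dim V^c(\Omega)=2$ and the unstable dimension is odd, they obtained a trichotomy for $\Omega$ and an embedding of its minimal sets over a residual subset of $H$. Minimal sets had been treated in \cite{SWZ0}.

In \cite{SWZ1} the same authors removed the dimension hypotheses from the trichotomy and from the residual embedding. For an embedding over all of $H$ these hypotheses have remained, and they are hard to check, since they refer to the unknown set $\Omega$.

The counterexample in \cite{SWZ} is linear and rests on a resonance between $f$ and $L$. This suggests fixing $f$ and asking for how many lengths {\bf (P)} can fail. For uniformly almost periodic $f$ we prove the following.
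\begin{itemize}
\item[(i)] (Theorem \ref{A}) \emph{For all $L$ outside a set of Hausdorff dimension at most $1/2$, every $\omega$-limit set containing a spatially inhomogeneous minimal set has a one-dimensional center space and embeds into an almost periodically forced circle flow.}
\item[(ii)] (Theorem \ref{B}) \emph{If $v'=f(t,v,0)$ has no strange repeller, then, outside a set of lengths of dimension at most $1/2$, every $\omega$-limit set is either homogeneous or as in {\rm(i)}. So {\bf (P)} has a positive answer. If there is a strange repeller and all solutions are bounded, this dichotomy fails for all large $L$. The first case applies to $f+\lambda$ for all but countably many $\lambda\in\R$.}
\item[(iii)] (Theorem \ref{C}) \emph{There is an $f$ for which the lengths admitting a minimal set that embeds into no forced circle flow form a set of dimension exactly $1/2$.}
\end{itemize}
No perturbation of $f$ is made in (i), which also holds for every recurrent $f$ whose hull has at most countably many ergodic measures.

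For autonomous equations, hyperbolicity at almost every length comes from Sard's theorem applied to the time map; see \cite{BC,SW}, and \cite{FRW} for the period map of rotating waves. The exponent $1/2$ is the classical one for critical values of $C^2$ functions \cite{BN}. In the almost periodic case no time map is available. We replace it by a sign property of the adjoint Floquet bundle, which shows that the spatial period acts monotonically on the center dynamics (Lemma \ref{mono}). Integrating this against joinings of invariant measures gives a Sard-type inequality.

Section 2 collects the tools. Section 3 describes inhomogeneous minimal sets and their center cocycle, and Section 4 studies the dependence on the period. The main theorems are stated in Section 5, where the first two are proved. The example for the third is built in the Appendix.

\section{Preliminaries}

\subsection{Hypotheses and notions from dynamical systems}

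We call $f(t,u,p)$ \emph{$C^2$-admissible} if, for each compact $K\subset\R^2$, the function $f$ and its derivatives in $(u,p)$ up to order two are bounded and uniformly continuous on $\R\times K$, and $f,f_p$ are Lipschitz in $t$ on $\R\times K$. The Lipschitz condition on $f_p$ is not spelled out in \cite{SWZ}. We include it because the Floquet theory used there and here is stated under it (Lemma \ref{floq}).

We assume throughout that $f$ is \emph{recurrent}, that is, $H$ is minimal. If $f$ is uniformly almost periodic, then $H$ is minimal and uniquely ergodic.

We write $\|\cdot\|$ for the $C^1$ norm in space. By the $L^p$ and Schauder estimates for the equation of $u_x$, a solution bounded in $C^1$ is bounded in $C^{3+\alpha}$ away from the initial time. Hence compact invariant sets are compact in $C^3$. By backward uniqueness they carry flows, written $\omega\cdot t$.

Put $m(u)=\max u$ and $\sigma_\alpha u=u(\cdot+\alpha)$, and let $\Sigma A$ be the set of all translates of elements of $A$. A set is \emph{homogeneous} (resp.\ \emph{inhomogeneous}) if all its functions are constant (resp.\ nonconstant) in $x$. A minimal set is one or the other. The center space $V^c$ is the Sacker--Sell bundle of the variational equation for the spectral interval containing $0$.

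A compact invariant set \emph{embeds into a forced circle flow} if it admits a continuous, injective, fiber-preserving and equivariant map into a skew-product flow on $S^1\times H$. Every homogeneous set does: modify $g(t,v,0)$ for large $|v|$ so that it becomes periodic in $v$.

\begin{definition}
A compact invariant set $\Omega$ is \emph{of wave type} if there are $\ell\in L/\N$, profiles $U_g$ of minimal period $\ell$ and speeds $c(g)\in\R$, both continuous in $g\in H$, such that
\[
\Omega\subset\{(\sigma_\alpha U_g,g):\alpha\in\R,\ g\in H\},\qquad
\varphi(t,x;U_g,g)=U_{g\cdot t}\Big(x+\int_0^tc(g\cdot s)\,ds\Big).
\]
\end{definition}
This is the structure obtained in \cite[Theorem 5.2(i)]{SWZ}. The map $(\sigma_\alpha U_g,g)\mapsto(\alpha,g)$ embeds such a set into the flow $\dot\alpha=c(g\cdot t)$ on $(\R/\ell\Z)\times H$.

We use the following form of the semi-uniform ergodic theorem \cite{Sc,SS}.
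\begin{itemize}
\item[\bf (U)] If a continuous linear cocycle over a compact flow has negative top Lyapunov exponent for every ergodic measure, then its time-$\tau$ maps have norm less than $1/4$ for some $\tau\in\N$.
\end{itemize}
The next two lemmas are standard. The first goes back to the work on almost automorphy in \cite{SY}, and the second is a Butler--McGehee argument.

\begin{lemma}\label{cover}
Let $K\subset\R\times\mathcal Y$ be compact and carry a minimal skew-product flow, over a minimal flow $\mathcal Y$, that preserves the order of the fibers. Then residually many fibers are single points. If, for some $\tau\ne0$ and $\varepsilon>0$, the time-$\tau$ map at least halves the distance between $\varepsilon$-close points of a fiber, then $K$ is the graph of a continuous function.
\end{lemma}
\begin{proof}
The top $K^+$ and the bottom $K^-$ of the fibers are invariant and semicontinuous. Let $y_*$ be one of the residually many continuity points of $K^+$. The orbit of a top point accumulates at $(K^-(y_*),y_*)$, so $K^-(y_*)=K^+(y_*)$.

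The set of $y$ such that $K^+-K^-<\varepsilon$ along $y\cdot[-|\tau|,|\tau|]$ is thus open and nonempty. By minimality, for each $y$ the fiber over $y\cdot(-n\tau)$ has diameter less than $\varepsilon$ for infinitely many $n\in\N$. For these $n$, the fiber over $y$ has diameter at most $2^{-n}\varepsilon$.
\end{proof}

\begin{lemma}\label{BM}
Let $\Omega$ be an $\omega$-limit set, and let $\rho\ge0$ be a continuous function of $(u,g)$ whose zero set $\Omega_0$ in $\Omega$ is nonempty and invariant. If there is $\tau\neq0$ with $\rho(\omega\cdot\tau)\ge2\rho(\omega)$ for all $\omega\in\Omega$ near $\Omega_0$, then $\Omega=\Omega_0$.
\end{lemma}
\begin{proof}
Suppose not, and fix a small $\varepsilon>0$. The orbit generating $\Omega$ has a sequence of time intervals on which $\rho\le\varepsilon$, with $\rho=\varepsilon$ at both ends and $\min\rho\to0$. Their lengths tend to infinity because $\Omega_0$ is invariant. Limits of their endpoints give $\omega_\pm\in\Omega$ with $\rho(\omega_\pm)=\varepsilon$ and $\rho(\omega_\pm\cdot t)\le\varepsilon$ for $\pm t\ge0$. One of these points violates the hypothesis.
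\end{proof}

\subsection{Zero number}

Let $z(\psi)$ be the number of zeros of a function on a circle. Consider
\begin{equation}\label{lin}
\psi_t=D\psi_{xx}+a\psi_x+b\psi,\qquad D>0\text{ constant},\quad a,a_t,a_x,b\in L^\infty .
\end{equation}

\begin{lemma}[\cite{An,Ma0}]\label{zero}
Let $\psi$ be a nontrivial solution of \eqref{lin}. After the initial time, $z(\psi(t))$ is finite, nonincreasing, and at most the number of sign changes of the initial value. If $\psi(t_0)$ has a multiple zero, then $z(\psi(t))>z(\psi(t_0))$ for $t<t_0$.

Consequently, let $t_n\to\infty$, and let $\psi(t_n+\cdot)$ converge in $C^1$, locally uniformly in time, to a nontrivial entire solution $\psi^*$ of such an equation. Then for every $t$ all zeros of $\psi^*(t)$ are simple, and $z(\psi^*(t))=\lim_{s\to\infty}z(\psi(s))$.
\end{lemma}

\subsection{Floquet bundles}

Let the coefficients of \eqref{lin} be $D(\omega)$, $a(\omega\cdot t,x)$ and $b(\omega\cdot t,x)$. Here $\omega\cdot t$ is a compact flow, $D,a,b$ are continuous, $D$ is constant on orbits, and the bounds in \eqref{lin} are uniform. Let $\Psi(t,\omega)$ be the solution operator on $C^1$. The next result is due to Chow, Lu and Mallet-Paret \cite{CLM}; see \cite[Section 2.4]{SWZ0} for equations with drift. The factor $D$ is removed by rescaling time.

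\begin{lemma}\label{floq}
For each $j\ge0$ there is a continuous invariant splitting $C^1=E_0\oplus\dots\oplus E_j\oplus G_j$, with $\dim E_0=1$ and $\dim E_i=2$ for $i\ge1$, having the following properties.
\begin{itemize}
\item[\rm(a)] $E_i\setminus\{0\}$ consists of the values of the exponentially bounded entire solutions with $z\equiv2i$. Their zeros are simple.
\item[\rm(b)] $z\le2j$ on $(E_0\oplus\dots\oplus E_j)\setminus\{0\}$, and $z>2j$ on $G_j\setminus\{0\}$.
\item[\rm(c)] There are $C,\gamma>0$ such that $\|\Psi(t,\omega)\psi'\|\le Ce^{-\gamma t}\|\Psi(t,\omega)\psi\|$ for $t\ge0$, whenever $\psi,\psi'$ are unit vectors and $\psi'$ lies in a later summand than $\psi$.
\end{itemize}
\end{lemma}
If $a$ and $b$ do not depend on $x$, then $E_i$ is spanned by the $i$-th Fourier modes.

\section{Basic properties of inhomogeneous invariant sets}

Call a periodic $C^2$ function \emph{unimodal} if its derivative has exactly two zeros per minimal period, both simple. The first two lemmas follow the phase-plane arguments of \cite{Ma,SF}. The second contains a case of the constancy lemma of \cite{SWZ1}.

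\begin{lemma}\label{uni}
For each $\omega$-limit set $\Omega$ on $S_L$ there is $k\ge1$ such that all nonconstant functions in $\Omega$ are unimodal with minimal period $L/k$.
\end{lemma}
\begin{proof}
Let $u$ generate $\Omega$, and let $w$ be a nonconstant function in $\Omega$. Apply Lemma \ref{zero} to $u_x$ and to $\sigma_\alpha u-u$. It shows that $w_x$ has $2k$ zeros, all simple, with $k$ independent of $w$. It also shows that each $\sigma_\alpha w-w$ either vanishes identically or has only simple zeros.

So, over one minimal period, $x\mapsto(w,w_x)$ is a regular simple closed curve. Its tangent is vertical exactly at the zeros of $w_x$, and always crosses the vertical in the same sense of rotation. By Hopf's Umlaufsatz there are exactly two such zeros per period.
\end{proof}

\begin{lemma}\label{two}
{\rm(i)} Let $V,W$ be unimodal, with the same minimal period and intersecting ranges. Suppose that each $\sigma_\alpha W-V$ either vanishes identically or has only simple zeros. Then each nonzero $\sigma_\alpha W-V$ has exactly two zeros per period.

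{\rm(ii)} Two functions in the same fiber of an inhomogeneous minimal set $M$ have intersecting ranges.
\end{lemma}
\begin{proof}
(i) Suppose that $W\in\Sigma V$. Then $z(\sigma_\alpha V-V)$ is constant for $\alpha$ strictly between $0$ and the period, and it equals $z(V')$ for small $\alpha$.

Otherwise the curves $(V,V')$ and $(W,W')$ are disjoint. As the ranges intersect, one curve, say that of $V$, lies inside the other. At a zero of $\sigma_\alpha W-V$, the derivative of this function then has the sign of $\sigma_\alpha W'$. So there is exactly one zero on each interval of monotonicity of $\sigma_\alpha W$.

(ii) If $\max V<\min W$, this inequality persists forward in time, by comparison with all translates. Let the orbit of $V$ approach a point at which $m$ attains its maximum over $M$. Then the orbit of $W$ accumulates at a constant function, which is impossible.
\end{proof}

An $\ell$-periodic solution $u$ corresponds, through $V(t,y)=u(t,\ell y)$, to a solution of
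\begin{equation}\label{resc}
V_t=\ell^{-2}V_{yy}+g(t,V,V_y/\ell),\qquad y\in\T=\R/\Z .
\end{equation}
We regard \eqref{resc} as one semiflow on the points $\omega=(V,g,\ell)$, with $\ell$ constant in time. By Lemma \ref{uni}, each inhomogeneous minimal set on each circle $S_L$ becomes a minimal set $M$ of \eqref{resc} whose functions are unimodal of minimal period $1$. Its parameter $\ell(M)$ belongs to $L/\N$. We call such sets $M$ \emph{unimodal}.

Fix a unimodal minimal set $M_0$. Let $Z$ be the union of the entire orbits of \eqref{resc} that stay within distance $r$ of $\Sigma M_0$. It is compact and translation invariant, and it shrinks to $\Sigma M_0$ as $r\downarrow0$. So for small $r$ each function $V$ in $Z$ has just two critical points, both nondegenerate: a maximum point $\xi=\xi(V)$ and a minimum point $\eta=\eta(V)$.

Let $P$ be the compact flow of pairs $\omega=(V,g,\ell)$, $\omega'=(W,g,\ell')$ in $Z$ lying over the same $g$. On $P$ put
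\[
h=W-V,\qquad \Delta=m(W)-m(V),\qquad \delta=\ell'-\ell,\qquad d=|\Delta|+|\delta| .
\]
A pair is \emph{aligned} if $\xi(V)=\xi(W)$. In this section and the next, constants may depend on $Z$ but not on the pair. We have
\begin{equation}\label{diff}
h_t=\ell^{-2}h_{yy}+ah_y+bh+O(\delta),
\end{equation}
where $a$ and $b$ are the averages of $g_p/\ell$ and $g_u$ along the segment from $(V,V_y/\ell)$ to $(W,W_y/\ell)$.

Apply Lemma \ref{floq} over $P$ to the homogeneous part of \eqref{diff}, and write $E^u=E_0$, $E^c=E_1$, $E^s=G_1$. On the diagonal, which we identify with $Z$, this is the variational equation, and $V_y\in E^c$. Nonzero elements of $E^c$ have simple zeros, so there is a unique $\phi_{\omega,\omega'}\in E^c$ with value $1$ and derivative $0$ at $\xi(V)$. It depends continuously on the pair. Put $\phi_\omega=\phi_{\omega,\omega}$.

\begin{lemma}\label{graph}
If $r$ is small, then every aligned pair in $P$ satisfies
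\begin{equation}\label{hphi}
h=\Delta\,\phi_{\omega,\omega'}+O(\delta)\quad\text{in }C^1 .
\end{equation}
Moreover, $C^{-1}d(0)\le d(t)\le Cd(0)$ for $|t|\le1$ along every orbit in $P$.
\end{lemma}
\begin{proof}
Take an ergodic measure on the pairs in $\Sigma M_0$. Almost every pair is recurrent. If the measure lives on the diagonal, let $\psi=V_y$. Otherwise let $\psi=h$. In that case Lemma \ref{zero}, applied to all $\sigma_\alpha W-V$, and Lemma \ref{two} give $z(h(t))\equiv2$.

In both cases $\psi(t)\in E^c$ is bounded and does not tend to zero. By Lemma \ref{floq}(c), the exponent on $E^u$ is positive and the top exponent on $E^s$ is negative. By {\bf (U)} and continuity, $E^u$ is uniformly expanded and $E^s$ is uniformly contracted over all of $P$, once $r$ is small.

Since $h$ is a bounded entire solution of \eqref{diff}, its components in $E^u$ and $E^s$ are $O(\delta)$. For an aligned pair $h(\xi)=\Delta$ and $h_y(\xi)=0$, and \eqref{hphi} follows.

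Finally, align the pair at time $0$, which does not change $d(t)$. The cocycle is invertible on $E^c$, so $\|h(t)\|\le Cd(0)$ for $|t|\le1$. As $|\Delta(t)|\le\|h(t)\|$, this gives the upper bound. The lower bound follows by exchanging the two times.
\end{proof}

Taking $\delta=0$, we see that $(V,g)\mapsto(m(V),g)$ identifies a minimal set $M\subset Z$, modulo translations, with an order-preserving minimal flow in $\R\times H$. By Lemma \ref{cover} we recover the following fact from \cite{SWZ1}:
\begin{equation}\label{aa}
\text{for residually many $g$, the fiber of $\Sigma M$ over $g$ is a single group orbit.}
\end{equation}

For $\omega\in Z$, let $q_\omega$ be the linear functional that vanishes on $E^u\oplus\R V_y\oplus E^s$ and equals $1$ on $\phi_\omega$. On $E^c$ it is evaluation at $\xi$. By invariance,
\[
q_{\omega\cdot t}\circ\Psi(t,\omega)=J(t,\omega)\,q_\omega ,
\]
where $J>0$ is a continuous, translation invariant, multiplicative cocycle. For an invariant measure $\nu$ put $\chi(\nu)=\int\log J(1,\omega)\,d\nu$.

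\begin{definition}
A unimodal minimal set $M$ is \emph{degenerate} if it carries ergodic measures $\nu^+,\nu^-$, possibly equal, with $\chi(\nu^+)\ge0\ge\chi(\nu^-)$.
\end{definition}

\begin{proposition}\label{wave}
If an $\omega$-limit set $\Omega$ on $S_L$ contains a nondegenerate inhomogeneous minimal set $M$, then $\Omega\subset\Sigma M$, the set $\Omega$ is of wave type, and $\dim V^c(\Omega)=1$.
\end{proposition}
\begin{proof}
By Lemma \ref{uni}, all functions in $\Omega$ have period $\ell=\ell(M)=L/k$, so we may work on $\T$. By {\bf (U)} there is $\tau\in\N$ such that either $J(\tau,\cdot)<1/4$ on $M$ or $J(\tau,\cdot)>4$ on $M$.

Apply Lemma \ref{floq} to the difference equation over the pairs with $\omega\in\Sigma M$ and $\omega'\in\Sigma\Omega$. Consider aligned pairs with $h\in E^c$, so that $h=\Delta\phi_{\omega,\omega'}$. As $\|h\|\to0$ we have $h(\tau)=\Delta(\Psi(\tau,\omega)\phi_\omega+o(1))$. Also $m(V+\psi)=m(V)+\psi(\xi(V))+o(\|\psi\|)$, uniformly on $\Sigma M$. Hence
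\begin{equation}\label{first}
\Delta(\tau)=(J(\tau,\omega)+o(1))\,\Delta(0).
\end{equation}
By Lemma \ref{graph} this applies to aligned pairs in $\Sigma M$. So by Lemma \ref{cover} every fiber of $\Sigma M$ is one group orbit $\Sigma U_g$. We normalize $\xi(U_g)=0$, which makes $U_g$ continuous in $g$.

Suppose that $\Omega\not\subset\Sigma M$. Let $u$ generate $\Omega$, and let $v$ be a solution in $M$ of the same equation. Take $(W,g)\in\Omega\setminus\Sigma M$ and $V\in\Sigma U_g$. Then $W-V$ is a limit of $u(t_n)-\sigma_\alpha v(t_n)$ for some $\alpha$ and some $t_n\to\infty$. By Lemma \ref{zero}, $W(t)-V(t)$ has a constant number of zeros, all simple.

In particular, $\rho(W,g)=|m(W)-m(U_g)|$ vanishes in $\Omega$ only on $\Sigma M$. If $W$ is near $\Sigma U_g$, Lemma \ref{two}(i) shows that the number of zeros is $2$. So $h\in E^c$, and \eqref{first} applies. Lemma \ref{BM}, with $\tau$ or $-\tau$, now gives a contradiction. Thus $\Omega\subset\Sigma M$.

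Return to the variable $x$. Differentiating the condition $u_x=0$ along the maximum point shows that $\Omega$ is of wave type, with
\[
c(g)=g_p(0,U_g(0),0)+U_g'''(0)/U_g''(0).
\]
On $S_L$, the Floquet bundle $E_k$ consists of the $\ell$-periodic elements of $E^c$. It contains the solution $u_x$, whose norm is bounded above and below. So $E_0,\dots,E_{k-1}$ are uniformly expanded and $G_k$ is uniformly contracted. On $E_k$ the cocycle is triangular with diagonal entries $1$ and $J$, and the spectrum of $J$ does not contain $0$. Hence $V^c=\R u_x$.
\end{proof}

\section{Dependence on the spatial period}

We keep the notation of Section 3. Along an orbit in $Z$ write $p=V_y$, $D=\ell^{-2}$ and $q(t)=q_{\omega\cdot t}/J(t,\omega)$, and let $a,b$ be the coefficients of the variational equation. The operator $\Psi(1,\omega)$ maps $L^2$ into $C^1$. So $q(t)$ is integration against a function, which we denote by the same letter and which solves
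\begin{equation}\label{adj}
-q_t=Dq_{yy}-(aq)_y+bq .
\end{equation}
By parabolic regularity $q_\omega\in C^1$ depends continuously on $\omega$. Lemma \ref{zero} applies to \eqref{adj} with time reversed.

\begin{lemma}\label{sign}
The function $q_\omega$ has exactly two zeros, both simple. Moreover, $q_\omega(\xi)>0$ or $q_\omega(\eta)<0$.
\end{lemma}
\begin{proof}
Put $F=E^u\oplus E^c$ and $q=q_\omega$. Suppose that $q$ changes sign at three points. On disjoint arcs around them choose smooth, nonzero bumps $\beta_i\ge0$ with $\langle q,\beta_i\rangle=0$. The projection onto $F$ along $E^s$ maps their span into the plane $F\cap\ker q$. So some nontrivial combination of them lies in $E^s$. It has at most two sign changes, which contradicts Lemmas \ref{zero} and \ref{floq}(b).

On the other hand, $q$ annihilates a positive function $e\in E^u$. Thus $q(t)$ has exactly two sign changes for all $t$. By Lemma \ref{zero} it has exactly two zeros, both simple.

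Choose a nonzero $\psi\in F$ vanishing at these two zeros. It lies on an entire solution with $z\le2$, so they are its only zeros, and they are simple. We may therefore assume $q\psi\ge0$. Write $\psi=c_1e+c_2p+c_3\phi_\omega$. Then $c_3=\langle q,\psi\rangle>0$.

The Wronskian of $p$ and $\phi_\omega$ never vanishes, because all nonzero elements of $E^c$ have simple zeros. Since $p_y(\xi)<0<p_y(\eta)$ and $\phi_\omega(\xi)=1$, it follows that $\phi_\omega(\eta)<0$. Hence $\psi(\xi)/e(\xi)>c_1>\psi(\eta)/e(\eta)$. So $\psi(\xi)>0$ or $\psi(\eta)<0$, and $q$ has the same sign as $\psi$.
\end{proof}

The next lemma is the key step. Its point is that $B$ is positive. From now on $J=J(1,\omega)$.

\begin{lemma}\label{mono}
There are continuous translation invariant functions $R$ and $B>0$ on $Z$ with the following property. Define $Y_0=\langle q_\omega,h\rangle+\delta R(\omega)$ on $P$, where $W$ is first translated so that the pair is aligned. Then
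\[
Y_0\circ\Pi^1=JY_0+\delta B(\omega)+O(d^2).
\]
\end{lemma}
\begin{proof}
Start from an aligned pair. Then $\|h(t)\|=O(d)$ on $[0,1]$, and Taylor's formula gives
\[
h_t=Dh_{yy}+ah_y+bh-\frac\delta\ell(2Dp_y+ap)+O(\delta)h_{yy}+O(d^2).
\]
Here the coefficient $O(\delta)$ is the constant $\ell'^{-2}-\ell^{-2}$. We pair this equation with $q(t)$ and use $\langle q,h_{yy}\rangle=-\langle q_y,h_y\rangle=O(d)$ in that term. This yields
\begin{equation}\label{pair}
\frac d{dt}\langle q,h\rangle=-\frac\delta\ell\int_\T I\,dy+O(d^2),\qquad I:=D(qp_y-q_yp)+aqp .
\end{equation}
By \eqref{adj} we have $(qp)_t=I_y$, and also $\int_\T qp\,dy=0$. So there is a $C^1$ function $Q(t,y)$, periodic in $y$, with $Q_y=qp$ and $Q_t=I$. Let $\bar Q(t)$ be its spatial mean, so that $\bar Q'=\int_\T I\,dy$. Put
\[
Q^*(t)=\max\{Q(t,\xi(t)),\,Q(t,\eta(t))\}.
\]

We claim that $Q^*$ is strictly decreasing. Since $p$ vanishes at $\xi$ and $\eta$,
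\[
\frac d{dt}Q(t,\xi(t))=Dq(\xi)p_y(\xi),\qquad \frac d{dt}Q(t,\eta(t))=Dq(\eta)p_y(\eta).
\]
Suppose that $q(\xi)\le0$ at some time. Then $q(\eta)<0$ by Lemma \ref{sign}, so the arc $\{q>0\}$ contains neither $\xi$ nor $\eta$. Hence $q\le0$ on one of the two arcs from $\eta$ to $\xi$. Along that arc $V$ increases, so $Q(\xi)-Q(\eta)=\int q\,dV<0$. In the same way, $q(\eta)\ge0$ implies $Q(\xi)>Q(\eta)$.

Thus $q(\xi)>0$ whenever the maximum defining $Q^*$ is attained at $\xi$, and $q(\eta)<0$ whenever it is attained at $\eta$. As $p_y(\xi)<0<p_y(\eta)$, the right derivative of $Q^*$ is always negative. This proves the claim.

Now put
\[
R(\omega)=\frac{\bar Q(0)-Q^*(0)}\ell,\qquad B(\omega)=J\,\frac{Q^*(0)-Q^*(1)}\ell>0 .
\]
Neither depends on the additive constant in $Q$, and $(\bar Q(1)-Q^*(1))/\ell=R(\omega\cdot1)/J$. Integrating \eqref{pair} gives
\[
\langle q_{\omega\cdot1},h(1)\rangle+\delta R(\omega\cdot1)=JY_0+\delta B+O(d^2).
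\]
It remains to align the pair at time $1$. The maxima are uniformly nondegenerate, so this translates $W(1)$ by some $\alpha=O(d)$. It therefore changes $h(1)$ by $\alpha p(1)+O(d^2)$ in the supremum norm, and $q_{\omega\cdot1}$ annihilates $p(1)$.
\end{proof}

\begin{proposition}\label{sard}
Suppose that $H$ carries at most countably many ergodic measures. Then the set $\{\ell(M):M\text{ degenerate}\}$ is a countable union of sets of upper box dimension at most $1/2$.
\end{proposition}
\begin{proof}
The space of compact sets with the Hausdorff metric is separable. So countably many of the sets $Z$ contain all unimodal minimal sets, and it suffices to treat one $Z$. We consider pairs with $0<\delta\le\delta_0$, where $\delta_0$ will be small.

\smallskip
\emph{Step 1: a global coordinate.} By \eqref{hphi} and continuity, $Y_0=(1+o(1))\Delta+O(\delta)$ as $d\to0$. Fix a small $\varepsilon>0$ and a continuous cutoff $\zeta:\R\to[0,1]$ that equals $1$ on $[-\varepsilon/2,\varepsilon/2]$ and vanishes outside $[-\varepsilon,\varepsilon]$. Put $Y=\Delta+\zeta(\Delta)(Y_0-\Delta)$. For $\delta_0\le\varepsilon$,
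\begin{gather}
|Y-\Delta|\le\tfrac12|\Delta|+C_0\delta,\label{Y1}\\
Y\circ\Pi^1=JY+\delta B+O(d^2).\label{Y2}
\end{gather}
Indeed, \eqref{Y2} is Lemma \ref{mono} when $d$ is small, and it is trivial otherwise. By \eqref{Y1}, $d$ is comparable to $|Y|+\delta$.

\smallskip
\emph{Step 2: $Y$ changes sign only upwards.} We show that there is $c_0\in(0,C_0]$ such that, for small $\delta_0$,
\begin{equation}\label{up}
Y>-c_0\delta\quad\Longrightarrow\quad Y\circ\Pi^1\ge c_0\delta .
\end{equation}
By Lemma \ref{graph} there is $C_1$ such that $|\Delta(0)|\ge C_1\delta$ implies $|\Delta(t)|\ge4C_0\delta$ on $[0,1]$. In this case \eqref{Y1} shows that $Y$ keeps its sign and that $|Y|\ge C_0\delta$ on $[0,1]$. If instead $|\Delta(0)|<C_1\delta$, then $d=O(\delta)$, and \eqref{up} follows from \eqref{Y2} and $\min B>0$.

Let $M,M'\subset Z$ be minimal sets with $\ell(M')-\ell(M)=\delta$. Consider the pairs in $M\times M'$ lying over the same $g$, and among them let $P^\pm=\{\pm Y\ge c_0\delta\}$. By \eqref{up} and Poincar\'e recurrence, the support of an invariant measure misses the open set $\{|Y|<c_0\delta\}$. As $Y$ is continuous along orbits, the support of an ergodic measure lies in $P^+$ or in $P^-$.

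This sign is the same for all ergodic measures. Indeed, each support projects onto $H$. By \eqref{aa} there is a $g$ over which both $\Sigma M$ and $\Sigma M'$ are single group orbits, and over this $g$ the function $Y$ takes only one value.

\smallskip
\emph{Step 3: integration.} Let $\hat\nu$ be such an ergodic measure, with marginal $\nu$ on $M$ and support in $P^\pm$. On the support, $d$ is comparable to $|Y|$. So by Lemma \ref{graph} the ratio $(Y\circ\Pi^1)/(JY)$ lies between two positive constants. By \eqref{Y2} it equals
\[
1\pm\frac{\delta B}{J|Y|}+O(|Y|),
\]
and $\delta/|Y|$ is bounded. Taking logarithms, we obtain, with some $c_1>0$,
\[
\pm\big(\log|Y\circ\Pi^1|-\log|Y|-\log J\big)\ge c_1\frac\delta{|Y|}-C|Y| .
\]
Integration gives $\pm\chi(\nu)+c_1\delta\int|Y|^{-1}d\hat\nu\le C\int|Y|\,d\hat\nu$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{key}
\pm\chi(\nu)\ge0\quad\Longrightarrow\quad\delta\le C\Big(\int|Y|\,d\hat\nu\Big)^2 .
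\end{equation}

\smallskip
\emph{Step 4: counting.} For each degenerate $M\subset Z$ choose measures $\nu^\pm_M$ as in the definition, and put
\[
S(M)=\int m\,d\nu_M^++\int m\,d\nu_M^- .
\]
These measures project to ergodic measures $\mu^\pm$ on $H$. Split the degenerate sets into countably many classes, so that in each class the pair $(\mu^+,\mu^-)$ is fixed and $\ell(M)$ lies in an interval of length $\delta_0$.

Let $M,M'$ be in one class, with $\delta=\ell(M')-\ell(M)>0$. Let $\hat\nu^\pm$ be an ergodic joining of $\nu^\pm_M$ and $\nu^\pm_{M'}$ over $\mu^\pm$. Almost every ergodic component of the relatively independent joining is one. By Step 2, both joinings live in $P^+$ or both live in $P^-$. So \eqref{key} applies to at least one of them.

By \eqref{Y1}, $|Y|\le\pm\frac32\Delta+7C_0\delta$ on $P^\pm$. Therefore
\[
\int|Y|\,d\hat\nu^++\int|Y|\,d\hat\nu^-\le\tfrac32|S(M')-S(M)|+14C_0\delta .
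\]
Thus $\delta\le C(|S(M')-S(M)|+\delta)^2$. For small $\delta_0$ this gives
\[
|\ell(M')-\ell(M)|\le C\,|S(M')-S(M)|^2 .
\]
The function $S$ is bounded. So, for each $n$, the periods in one class are covered by $O(n)$ intervals of length $O(n^{-2})$.
\end{proof}

\section{Structure of the $\omega$-limit sets}

We now state the three main theorems.

\begin{theorem}\label{A}
Let $f$ be $C^2$-admissible and recurrent, and let $H(f)$ carry at most countably many ergodic measures. Then there is a meager set $\mathcal E\subset(0,\infty)$ of Hausdorff dimension at most $1/2$ such that the following holds for $L\notin\mathcal E$. Every $\omega$-limit set $\Omega$ on $S_L$ that contains an inhomogeneous minimal set satisfies $\dim V^c(\Omega)=1$ and is of wave type.

In particular, for $L\notin\mathcal E$, every inhomogeneous $\omega$-limit set and every minimal set embeds into a forced circle flow. If $f$ is uniformly almost periodic, then the profile $U_{g\cdot t}$ and the speed $c(g\cdot t)$ are almost periodic in $t$.
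\end{theorem}

The remaining $\omega$-limit sets are governed by the ordinary differential equations
\begin{equation}\label{ode}
v'=g(t,v,0),\qquad g\in H .
\end{equation}
The \emph{exponent} of a compactly supported invariant measure $\nu$ of \eqref{ode} is $\int g_u(0,v,0)\,d\nu$. We call an ergodic $\nu$ a \emph{strange repeller} if its exponent is positive and its support also carries an invariant measure with nonpositive exponent. Such measures do occur for almost periodic Riccati equations; see \cite{Jo,Fu}.

\begin{theorem}\label{B}
Let $f$ be $C^2$-admissible and recurrent, and let $H(f)$ be uniquely ergodic.
\begin{itemize}
\item[\rm(i)] Suppose that \eqref{ode} has no strange repeller. Then, for all $L$ outside a set of Hausdorff dimension at most $1/2$, every $\omega$-limit set on $S_L$ is homogeneous or of wave type. In particular {\bf (P)} holds for these $L$.
\item[\rm(ii)] Suppose that \eqref{ode} has a strange repeller with exponent $\beta$, that $L>2\pi/\sqrt\beta$, and that all solutions of \eqref{eq:g} on $S_L$ are bounded in forward time. Then some $\omega$-limit set on $S_L$ contains both constant and nonconstant functions.
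\item[\rm(iii)] For all but countably many $\lambda\in\R$, the nonlinearity $f+\lambda$ satisfies the hypothesis of {\rm(i)}.
\end{itemize}
\end{theorem}

\begin{theorem}\label{C}
There is a $C^2$-admissible, uniformly almost periodic $f$ without strange repellers that has the following property. The set of $L$ for which some minimal set on $S_L$ embeds into no forced circle flow has Hausdorff dimension $1/2$.
\end{theorem}

\begin{remark}
For an almost periodic equation all of whose solutions are bounded, Theorem \ref{B} is a characterization. The dichotomy ``homogeneous or of wave type'' holds for almost every $L$ if and only if \eqref{ode} has no strange repeller.
\end{remark}

\begin{remark}
We do not settle whether Theorem \ref{A} extends to hulls with uncountably many ergodic measures. Nor do we settle whether the bound $1/2$ can be lowered for $f$ smoother than $C^2$.
\end{remark}

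\subsection{Proof of Theorem \ref{A}}

Let $\mathcal E=\{k\,\ell(M):k\in\N,\ M\text{ degenerate}\}$. By Proposition \ref{sard}, it is a countable union of sets of upper box dimension at most $1/2$. Hence it is meager and has Hausdorff dimension at most $1/2$.

If $L\notin\mathcal E$, every inhomogeneous minimal set on $S_L$ is nondegenerate, and Proposition \ref{wave} applies. Minimal sets are themselves $\omega$-limit sets, and homogeneous ones embed as noted in Section 2.1. The last assertion holds because $U_g$ and $c(g)$ are continuous on $H$. \qed

\subsection{Proof of Theorem \ref{B}}

Let $\mu$ be the invariant measure of $H$.

\smallskip
\emph{Proof of} (i). Call a continuous invariant graph $\Gamma:H\to\R$ of \eqref{ode} \emph{repelling} if its exponent $\beta(\Gamma)$ is positive. By {\bf (U)} it is then uniformly expanding, so it is isolated in $C(H)$ among invariant graphs. Hence there are only countably many repelling graphs. Add to $\mathcal E$ the countably many lengths $2\pi j/\sqrt{\beta(\Gamma)}$, $j\in\N$, and take $L$ outside the resulting set.

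By Theorem \ref{A} we may assume that all minimal subsets of $\Omega$ are homogeneous. Then the homogeneous part $\Omega_0$ of $\Omega$ is nonempty. Suppose that $\Omega\ne\Omega_0$, and let $k$ be as in Lemma \ref{uni}. Then $w_x\in E_k$ for all $(w,g)\in\Omega$. Over $\Omega_0$, the bundle $E_k$ grows at the rate $g_u(t,v,0)-(2\pi k/L)^2$.

If all ergodic measures on $\Omega_0$ had nonpositive exponent, then by {\bf (U)} the bundle $E_k$ would be uniformly contracted near $\Omega_0$. Lemma \ref{BM} with $\rho=\|w_x\|$ would then give $\Omega=\Omega_0$. So some ergodic measure on $\Omega_0$ has positive exponent. It is not a strange repeller, so by {\bf (U)} its support is uniformly expanding for \eqref{ode}. By Lemma \ref{cover}, a minimal subset of this support is a repelling graph $\Gamma$.

By Lemma \ref{zero} there is $j\ge0$ such that $w-\Gamma(g)$ has exactly $2j$ zeros for all $(w,g)\in\Omega$ off the graph. Hence $w-\Gamma(g)$ lies in the bundle $E_j$ of the equation for this difference. Over the graph, the exponent of $E_j$ is $\beta(\Gamma)-(2\pi j/L)^2\ne0$. By {\bf (U)} and Lemma \ref{BM} with $\rho=\|w-\Gamma(g)\|$, the set $\Omega$ equals the graph. This contradicts $\Omega\ne\Omega_0$.

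\smallskip
\emph{Proof of} (ii). Let $K$ be the support of the strange repeller $\nu$, and let $K^\pm$ be the top and the bottom of its fibers. Since $K$ carries two different invariant measures and $\mu$ is ergodic, $K^-<K^+$ almost everywhere.

Choose a $\nu$-generic solution $v(t)$ whose $\omega$-limit set is $K$, over a point $g$ with $K^-(g)<K^+(g)$. We may assume $v(0)<K^+(g)$, the other case being symmetric. Put $\bar v(t)=K^+(g\cdot t)$. The orbit of $v$ accumulates at the top of the fiber over a continuity point of $K^+$. So $\bar v(t_n)-v(t_n)\to0$ for some $t_n\to\infty$.

Fix $\varepsilon>0$ with $3\varepsilon<\bar v(0)-v(0)$, and consider the solutions with
\[
u(0,x)=v(0)+s+\varepsilon\cos(2\pi x/L),\qquad|s|\le2\varepsilon .
\]
The set of $s$ for which $u(t)>v(t)$ at some time, and the set for which $u(t)<v(t)$ at some time, are open, disjoint and nonempty. So for some $s$ the function $h(t)=u(t)-v(t)$ has a zero for every $t$. Let $\Omega$ be the $\omega$-limit set of this solution.

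We have $u<\bar v$ and $\max u\ge v$. Hence a limit of $u(t_n+\cdot)$ touches a limit of $\bar v(t_n+\cdot)$ from below. By the strong maximum principle it is constant in $x$. So $\Omega$ contains a constant function.

Suppose that $\Omega$ is homogeneous. Then $\|h(t)\|\to0$. Freeze the coefficients of the linear equation for $h$ at times $t\le1$, and apply Lemma \ref{floq} to their hull. Since $z(h)\le2$, the solution $h$ has a nonzero component in $E_0\oplus E_1$.

The coefficients approach those of the linearization at $v$, which do not depend on $x$. By continuity of the bundles, the time-one map from $n$ to $n+1$ multiplies $L^2$ norms on $E_0\oplus E_1$ by at least
\[
\exp\Big(\int_n^{n+1}g_u(t,v(t),0)\,dt-(2\pi/L)^2-o(1)\Big).
\]
As $v$ is generic and $\beta>(2\pi/L)^2$, we get $\|h(n)\|\to\infty$, a contradiction.

\smallskip
\emph{Proof of} (iii). For each $\lambda$ that admits a strange repeller, let $K_\lambda$ be its support, and let $M_\lambda\subset K_\lambda$ be minimal. We claim that, for $\lambda'\ne\lambda$, the set $K_\lambda$ lies below $M_{\lambda'}$ in all fibers, or above it in all fibers.

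By reflection we may assume $\lambda'>\lambda$. The difference $e$ between a solution in $M_{\lambda'}$ and one in $K_\lambda$ satisfies $e'=b(t)e+\lambda'-\lambda$, with $b$ uniformly bounded. So there is $c_0>0$ such that $e'\ge(\lambda'-\lambda)/2$ whenever $|e|\le c_0$. Thus either $e\ge c_0$ eventually, or $e\le-c_0$ always.

Take a solution whose $\omega$-limit set is $K_\lambda$. By Lemma \ref{cover}, the top and the bottom of $M_{\lambda'}$ come arbitrarily close along every half-orbit of $H$. So the same alternative holds for both of them.

In the first case, passing to limits shows that every solution in $K_\lambda$ stays at least $c_0$ below the top of $M_{\lambda'}$. It is then below the bottom at arbitrarily early times, and hence at all times. The second case is the same with time reversed. This proves the claim.

Any three such parameters can be labelled so that $M_{\lambda_1}<M_{\lambda_2}<M_{\lambda_3}$. Then $K_{\lambda_1}<M_{\lambda_2}<K_{\lambda_3}$. So the nonempty open intervals $(\int K_\lambda^-d\mu,\int K_\lambda^+d\mu)$ cover no point three times. Hence there are only countably many of them. \qed

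\section{Appendix: proof of Theorem \ref{C}}

The upper bound is given by Theorem \ref{A}. For the lower bound we first build an almost periodic scalar equation with a Cantor family of invariant sets, each having a wide fiber. We use slowly moving conjugacies, in the spirit of Anosov and Katok \cite{AK}. We then realize each set by solutions of \eqref{eq:f} with a period of their own.

\smallskip
\emph{Moving intervals.} For $j\ge1$ put
\[
N_j=2^j,\qquad\eta_j=(j+1)^{-2},\qquad w_j=\eta_j/(2N_j+1),\qquad\bar w_j=w_1\cdots w_j .
\]
Let $\pi_{j,i}$, $0\le i<N_j$, be a smooth partition of unity on $\T$ in which each function attains the value $1$. For $\theta_j\in\T$, place $N_j$ closed intervals in $[0,1]$, in increasing order, with lengths $w_j+(1-\eta_j)\pi_{j,i}(\theta_j)$. All $N_j+1$ gaps, including the two at the ends, are given length $w_j$. Let $A_{j,i}(\theta_j)$ be the increasing affine map of $[0,1]$ onto the $i$-th interval.

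For $\theta\in\T^\N$ and a word $s=(s_1,\dots,s_n)$ with $0\le s_j<N_j$, put
\[
A_s=1+A_{1,s_1}(\theta_1)\circ\dots\circ A_{n,s_n}(\theta_n),\qquad I_s(\theta)=A_s([0,1])\subset[1,2].
\]
For the empty word, $A_s(y)=1+y$. We have $|I_s|\ge\bar w_n$.

Choose smooth cutoffs $\zeta_{j,i}(\theta_j,y)$ that equal $1$ on the $i$-th interval and are supported within $w_j/3$ of it, with $\partial_y^k\zeta_{j,i}=O(w_j^{-k})$ for $k\le2$. Put
\[
b_j=\sum_i i\,\zeta_{j,i},\qquad v_j=\sum_i\zeta_{j,i}\cdot(\partial_{\theta_j}A_{j,i})\circ A_{j,i}^{-1}.
\]
For $r\in I_s(\theta)$, where $s$ has length $j-1$, let
\[
\hat b_j(\theta,r)=b_j(\theta_j,A_s^{-1}r),\qquad\hat v_j(\theta,r)=|I_s|\,v_j(\theta_j,A_s^{-1}r).
\]
Extend both by zero. They are smooth functions of $(\theta_1,\dots,\theta_j,r)$, and $\partial_r^k\hat b_j=O(N_j\bar w_j^{-2})$ for $k\le2$.

Choose rationally independent $\varepsilon_j\in(0,2^{-j})$, so small that:
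\begin{itemize}
\item $\varepsilon_j|\partial_{\theta_j}A_{j,i}|\le2^{-j}$ on $[0,1]$;
\item $\varepsilon_j|\partial_{\theta_j}\partial_y^kb_j|\le1$ for $k\le1$;
\item $\varepsilon_j\hat v_j$ and its derivatives up to order two are bounded by $4^{-j}$.
\end{itemize}
The flow $\theta\cdot t=(\theta_j+\varepsilon_jt)_j$ is minimal and almost periodic. Along it $|\partial_tA_s|\le1$ on $[0,1]$. So the chain rule gives $\partial_t\partial_r^k\hat b_j=O(N_j\bar w_j^{-2})$ for $k\le1$. With a small $\gamma>0$, put
\[
\gamma_j=\gamma4^{-j}\bar w_j^2,\qquad\Lambda=1+\sum_j\gamma_j\hat b_j,\qquad\mathcal V=\sum_j\varepsilon_j\hat v_j .
\]
These functions and their first two $r$-derivatives are continuous on $\T^\N\times\R$. The functions and their first $r$-derivatives are Lipschitz along the flow. Moreover $\Lambda\ge1$, $|\mathcal V|\le1/3$, and $\Lambda-1$ is $O(\gamma)$ in $C^2$ with respect to $r$.

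\smallskip
\emph{The scalar equation.} Consider $r'=\mathcal V(\theta\cdot t,r)$. Let $s$ have length $n$. For $j\le n$ and $y\in[0,1]$ we have $\hat v_j(\theta,A_sy)=\partial_{\theta_j}A_s(y)$. For $j>n$, the function $\hat v_j$ vanishes at the endpoints of $I_s$. So these endpoints are solutions.

Hence for each infinite word $s$, with initial segments $s|n$, the set
\[
K_s=\Big\{(r,\theta):r\in\bigcap_nI_{s|n}(\theta)\Big\}
\]
is compact and invariant, and it has nonempty fibers. These sets are disjoint and lexicographically ordered. On $K_s$,
\[
\Lambda\equiv\lambda(s):=1+\sum_j\gamma_js_j .
\]
If $\pi_{j,s_j}(\theta_j)=1$ for all $j$, then the fiber of $K_s$ over $\theta$ has length at least $\prod_j(1-\eta_j)=1/2$.

Only countably many $K_s$ contain a continuous graph. Indeed, such a $K_s$ reaches at least $1/4$ above or at least $1/4$ below its graph. If two of them reach to the same side, the ordering forces their graphs to be at least $1/4$ apart in $C(\T^\N)$, and this space is separable.

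For every other $s$, choose a minimal set $M_s\subset K_s$. It has a fiber with at least two points. By Lemma \ref{cover} it also has a fiber that is a single point.

\smallskip
\emph{The dimension.} We have $\sum_{i>j}\gamma_iN_i\le\gamma_j/2$. So words that differ within their first $j$ letters give values of $\lambda$ at least $\gamma_j/2$ apart. Push the uniform product measure forward by $\lambda$. An interval of length $\varrho\in[\gamma_{j+1}/2,\gamma_j/2)$ then has mass at most $2^{-j(j+1)/2}$.

Since $\log_2(1/\gamma_j)=j^2+O(j\log j)$, this mass is at most $\varrho^{1/2-o(1)}$. By the mass distribution principle, $\{\lambda(s)\}$ has Hausdorff dimension at least $1/2$. Deleting a countable set does not change this.

\smallskip
\emph{The parabolic equation.} For small $\gamma$ and $1/4\le u^2+p^2\le9$, the equation
\[
\rho^2=u^2+p^2/\Lambda(\theta,\rho)
\]
has a unique positive solution $\rho(\theta,u,p)$, which is close to $\sqrt{u^2+p^2}$. On this annulus put
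\[
F(\theta,u,p)=\big(\Lambda(\theta,\rho)+\mathcal V(\theta,\rho)/\rho\big)u+p .
\]
Near the boundary of the annulus $F=u+p$, and we extend $F$ by this formula. By the implicit function theorem, $f(t,u,p)=F(0\cdot t,u,p)$ is $C^2$-admissible and uniformly almost periodic. Its hull consists of the functions $F(\theta\cdot t,u,p)$.

Since $uF(\theta,u,0)\ge\frac23u^2$, the only bounded entire solution of \eqref{ode} is $0$. So there is no strange repeller.

Let $\kappa=\sqrt{\lambda(s)}$ and $L=2\pi/\kappa$, and let $r(t)$ be a solution in $K_s$. The function
\[
u(t,x)=r(t)\cos(\kappa x+\kappa t+\alpha)
\]
satisfies $u^2+u_x^2/\lambda(s)=r^2$, so $\rho=r$ along it. Also $u_t-u_{xx}=(\lambda(s)+r'/r)u+u_x$. Thus $u$ solves the corresponding equation \eqref{eq:g} on $S_L$.

Discard also the countably many $s$ for which $\kappa/2\pi$ lies in the rational span of the $\varepsilon_j$. Then the flow on $M_s\times S^1$, with rotation speed $\kappa$ on $S^1=\R/2\pi\Z$, is minimal. Indeed, a minimal subset projects onto the minimal flow $\T^\N\times S^1$. So it contains the whole circle over a one-point fiber of $M_s$, and the orbit of that circle is dense.

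The image of $M_s\times S^1$ under $(r,\theta,\alpha)\mapsto(r\cos(\kappa x+\alpha),F(\theta\cdot t,u,p))$ is therefore a minimal set on $S_L$. One of its fibers contains two disjoint circles, so this fiber admits no continuous injection into $S^1$. The lengths $L=2\pi/\sqrt{\lambda(s)}$ obtained in this way form a set of Hausdorff dimension at least $1/2$. \qed

\begin{thebibliography}{99}
\bibitem{An} S. Angenent, The zero set of a solution of a parabolic equation, J. Reine Angew. Math. 390 (1988).
\bibitem{AK} D. V. Anosov and A. B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, Trans. Moscow Math. Soc. 23 (1970).
\bibitem{BN} S. M. Bates and A. Norton, On sets of critical values in the real line, Duke Math. J. 83 (1996).
\bibitem{BC} P. Brunovsk\'y and S.-N. Chow, Generic properties of stationary state solutions of reaction-diffusion equations, J. Differential Equations 53 (1984).
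\bibitem{CLM} S.-N. Chow, K. Lu and J. Mallet-Paret, Floquet bundles for scalar parabolic equations, Arch. Rational Mech. Anal. 129 (1995).
\bibitem{FRW} B. Fiedler, C. Rocha and M. Wolfrum, Heteroclinic orbits between rotating waves of semilinear parabolic equations on the circle, J. Differential Equations 201 (2004).
\bibitem{Fu} G. Fuhrmann, Non-smooth saddle-node bifurcations III: strange attractors in continuous time, arXiv:1512.08763.
\bibitem{Jo} R. A. Johnson, Ergodic theory and linear differential equations, J. Differential Equations 28 (1978).
\bibitem{Ma0} H. Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982).
\bibitem{Ma} H. Matano, Asymptotic behavior of solutions of semilinear heat equations on $S^1$, in: Nonlinear Diffusion Equations and Their Equilibrium States II, Springer, 1988.
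\bibitem{SF} B. Sandstede and B. Fiedler, Dynamics of periodically forced parabolic equations on the circle, Ergodic Theory Dynam. Systems 12 (1992).
\bibitem{Sc} S. J. Schreiber, On growth rates of subadditive functions for semiflows, J. Differential Equations 148 (1998).
\bibitem{SWZ0} W. Shen, Y. Wang and D. Zhou, Almost automorphically and almost periodically forced circle flows of almost periodic parabolic equations on $S^1$, arXiv:1507.01709.
\bibitem{SWZ} W. Shen, Y. Wang and D. Zhou, Asymptotic behavior of semilinear parabolic equations on the circle with time almost-periodic/recurrent dependence, arXiv:1701.07131.
\bibitem{SWZ1} W. Shen, Y. Wang and D. Zhou, Almost automorphically forced flows on $S^1$ or $\R$ in one-dimensional almost periodic semilinear heat equations, arXiv:2007.05532.
\bibitem{SY} W. Shen and Y. Yi, Almost automorphic and almost periodic dynamics in skew-product semiflows, Mem. Amer. Math. Soc. 136 (1998), no.~647.
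\bibitem{SW} J. Smoller and A. Wasserman, Generic bifurcation of steady-state solutions, J. Differential Equations 52 (1984).
\bibitem{SS} R. Sturman and J. Stark, Semi-uniform ergodic theorems and applications to forced systems, Nonlinearity 13 (2000).
\end{thebibliography}

\end{document}
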